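\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\yu}{\overline{y}}
\newcommand{\yl}{\underline{y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Follow-the-Leader with a maximum principle]{The continuum limit of Follow-the-Leader models with a maximum principle}
\author{Claude}
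\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Follow-the-Leader models in which the speed of a vehicle is an arbitrary $C^1$ function of the nearby gaps, subject only to a strict maximum principle. For data of bounded variation away from vacuum, we prove that the densities are strongly compact in the continuum limit, and that every limit is a weak solution of the Lighthill--Whitham--Richards equation. If the equilibrium velocity has negative derivative and the fundamental diagram has no straight pieces, then all these models converge to the entropy solution if and only if no four points of the diagram are collinear. In that case no bound on the variation is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider the general first order Follow-the-Leader (FtL) model
\begin{equation}\label{eq:MAIN}
\dot x_i=F(y_{i-N'},\dots,y_{i+N-1}),\qquad y_i=\frac{x_{i+1}-x_i}{\ell},\qquad i\in\Z .
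\end{equation}
The vehicles have length $\ell$ and positions $x_i(t)$, and a driver sees $N$ vehicles ahead and $N'$ behind. The driving rule $F$ is continuously differentiable and has no prescribed form. We assume only a strict maximum principle: a gap that is the largest in its neighborhood shrinks, and one that is the smallest grows, at a rate at least proportional to its difference from the adjacent gaps.

In uniform traffic of density $\rho$ the speed is $v(\rho)=F(1/\rho,\dots,1/\rho)$. The question is whether this function alone determines the limit $\ell\to0$, through the Lighthill--Whitham--Richards (LWR) model \cite{LW,Richards}
\begin{equation}\label{eq:LWR}
\rho_t+f(\rho)_x=0,\qquad f(\rho)=\rho v(\rho).
\end{equation}
Holden and Risebro \cite{HR} proved that it does for the rules
\begin{equation}\label{eq:HR}
F=\sum_{j=0}^{N-1}c_jV(y_j)+\kappa\big(V(y_0)-V(y_{-1})\big),\qquad V(y)=v(1/y),
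\end{equation}
with fixed $N$, non-increasing weights $c_j$, and $\kappa>0$, and they viewed this as evidence that the LWR model is robust. We determine how far this robustness extends among the rules with a strict maximum principle. Away from vacuum, the answer is as follows.
\begin{enumerate}
\item For every such rule and for data of bounded variation, a subsequence of the densities converges strongly to a weak solution of \eqref{eq:LWR}. If $f$ has no double tangent, bounded data suffice (Corollary~\ref{cor:compact}).
\item The limit is the entropy solution whenever every Lax shock of \eqref{eq:LWR} satisfies Ole\u{\i}nik's condition. In particular this holds if $f$ is concave or has one inflection point (Theorem~\ref{thm:entropy}).
\item If $v'<0$ and $f$ is nowhere affine on an open interval of densities, then \emph{all} such rules lead to the entropy solution if and only if no four points of the graph of $f$ are collinear (Theorem~\ref{thm:iff}).
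\end{enumerate}
In (1) and (2) the number $N$ may tend to infinity at any rate with $N\ell\to0$, provided the rules satisfy uniform bounds. This includes drivers who average speeds, gaps, or densities, as well as the distance-weighted model of Ridder and Shen \cite{RS}, for suitable decreasing weights.

The classical FtL model was shown to converge by Di Francesco and Rosini \cite{DFR}; see also \cite{HRshort}. Two structures are known to carry this result over to several leaders. The first is $L^1$ contraction for the gaps, as for monotone schemes \cite{CM}, and this is what is used in \cite{HR}. The second is a comparison principle for the positions \cite{FIM}. For non-local conservation laws, the local limit has been obtained from contraction in Lagrangian variables \cite{CKR}, from variation bounds for convex kernels \cite{CCMS}, from compensated compactness \cite{CDH}, from one-sided estimates for exponential kernels \cite{BP}, and from viscosity solutions for monotone kernels \cite{KP}. Each of these arguments uses the particular way in which the average enters the speed. For \eqref{eq:MAIN} we have no contraction, no comparison principle, no variation bound, and no entropy inequality. Indeed, by (3), the limit can violate the entropy condition.

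Closest to our approach are the papers of Yang \cite{Yang} and of LeFloch and Liu \cite{LL}. They derive the entropy condition for convex fluxes by following extrema of difference schemes. Their schemes diminish the total variation, so compactness is available from the start. The maximum principle for a wide stencil gives no such estimate, and compactness is our main difficulty.

\medskip
The proof runs as follows. In Section~\ref{sec:model} we use the maximum principle to write
\begin{equation*}
\dot y_i=\frac1{\eps N}\sum_j a_{ij}(t)\,(y_{i+j}-y_i),\qquad a_{ij}\ge0,\quad \eps=N\ell .
\end{equation*}
Thus $y$ is a bounded martingale along a random walk that runs backward in time. Random characteristics of this kind appear in work of Soga \cite{Soga} on the Lax--Friedrichs scheme and of Eyink and Drivas \cite{ED} on Burgers' equation.

In Section~\ref{sec:continuum} we show that the walk incurs a fixed amount of variance whenever it is near an oscillation. Hence from every point there is a path that encounters only a bounded number of oscillations. A combinatorial argument, Lemma~\ref{lem:ramsey}, shows that among many such paths, carrying alternately high and low values, there are many that never cross. This bounds the number of oscillations at positive times and replaces the variation estimate.

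In Section~\ref{sec:limit} the paths become backward characteristics, which we use in the spirit of Dafermos \cite{Dafermos} to obtain the Rankine--Hugoniot and Lax conditions. Conversely, we show that every strict Lax shock is the limit of a traveling wave for some rule.

As in \cite{HR}, vacuum is excluded. For the special rule \eqref{eq:HR}, the theorem of \cite{HR} allows any non-increasing Lipschitz function $v$, and we do not recover that generality.

\section{The model}\label{sec:model}

The gaps take values in a compact interval $K\subset[1,\infty)$ of length $d>0$. Let $N\ge1$, and let $N'=0$ or $N'=N$. A \emph{rule} is a function $F\in C^1(K^{N'+N})$, which need not depend on all its arguments. We put
\begin{equation*}
V(y)=F(y,\dots,y),\qquad f(\rho)=\rho V(1/\rho),\qquad S=\{-N',\dots,N\}\setminus\{0\}.
\end{equation*}
By \eqref{eq:MAIN}, the gaps satisfy $\ell\dot y_i=G(y_{i-N'},\dots,y_{i+N})$, where
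\begin{equation*}
G(y_{-N'},\dots,y_N)=F(y_{1-N'},\dots,y_N)-F(y_{-N'},\dots,y_{N-1}).
\end{equation*}

\begin{definition}
The rule is \emph{admissible} if, for some $\lambda_0>0$, the function $\tilde G=G-\lambda_0\sum_{j\in S,\,\abs j=1}(y_j-y_0)$ satisfies
\begin{equation}\label{eq:MP}
\tilde G\le0\ \text{ when } y_0=\max_jy_j,\qquad \tilde G\ge0\ \text{ when } y_0=\min_jy_j .
\end{equation}
\end{definition}

Extend $G$ by projecting each argument onto $K$. This gives a Lipschitz differential equation in the space of bounded sequences, and by \eqref{eq:MP} no gap can leave $K$. Thus \eqref{eq:MAIN} has a unique global solution for initial gaps in $K$. Periodic data are a special case.

With $\lambda_0=0$, condition \eqref{eq:MP} says exactly that the range of the gaps never expands. If $V'>0$, any rule with this weaker property becomes admissible when we add the last term of \eqref{eq:HR}, however small $\kappa>0$ is. Some strictness is needed for compactness. For instance, the rule $\frac12(V(y_0)+V(y_1))$ has the weaker property, but leaves all gap sequences of period two unchanged.

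The next definition lists all the properties that we use. It allows $N$ to vary with $\ell$, and the rule to depend on the driver and on time. Write
\begin{equation*}
\eps=N\ell,\qquad \osc_i(t)=\max_{\abs j\le2N}\abs{y_{i+j}(t)-y_i(t)} .
\end{equation*}

\begin{definition}
Let $V\in C^1(K)$ and $0<\lambda\le1\le\Lambda$, and let $\omega\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\omega(0+)=0$. A \emph{regular flow} with parameters $(K,V,\lambda,\Lambda,\omega)$ is a family of Lipschitz functions $x_i(t)$, $t\ge0$, with gaps in $K$, such that for some $N$ and $S$ as above, some measurable $a_{ij}(t)$, and almost all $t$,
\begin{gather}
\dot y_i=\frac1{\eps N}\sum_{j\in S}a_{ij}\,(y_{i+j}-y_i),\label{eq:R1}\\
0\le a_{ij}\le\Lambda,\qquad a_{ij}\ge\lambda\ \text{ for } j\in S \text{ with }\abs j\le\lceil\lambda N\rceil,\label{eq:R2}\\
\abs{\dot x_i-V(y_i)}+\Big|\frac1{N^2}\sum_{j\in S}j\,a_{ij}-V'(y_i)\Big|\le\omega(\osc_i).\label{eq:R3}
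\end{gather}
\end{definition}

\begin{lemma}\label{lem:rep}
The solutions of \eqref{eq:MAIN} for an admissible rule are regular flows, with parameters independent of $\ell$ and of the initial gaps in $K$.
\end{lemma}

\begin{proof}
Fix $y_0$, and regard $\tilde G$ as a function $g(u)$ of $u_j=y_j-y_0$, $j\in S$. By \eqref{eq:MP}, we have $g(0)=0$ and $b_j:=\partial_jg(0)\ge0$. Let $\theta$ be a common modulus of continuity of the derivatives of $\tilde G$, evaluated at $\max_j\abs{u_j}$. Then $\abs{\partial_jg-b_j}\le\theta$ on the box with corners $0$ and $u$.

Let $S_0=\{j\in S: b_j<\theta\}$, and let $u^0$ equal $u$ on $S_0$ and vanish elsewhere. Integration along the segment from $u^0$ to $u$ gives
\begin{equation*}
g(u)-g(u^0)=\sum_{j\notin S_0}\beta_ju_j,\qquad \abs{\beta_j-b_j}\le\theta,\quad\beta_j\ge0 .
\end{equation*}
If we replace the positive entries of $u^0$ by zero, then $g\le0$, and if we replace the negative ones by zero, then $g\ge0$. Since $\abs{\partial_jg}\le2\theta$ for $j\in S_0$, it follows that
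\begin{equation*}
2\theta\sum_{j\in S_0}\min(u_j,0)\le g(u^0)\le2\theta\sum_{j\in S_0}\max(u_j,0).
\end{equation*}
Hence $g(u^0)=\sum_{j\in S_0}\beta_ju_j$, where $\beta_j$ has a common value in $[0,2\theta]$ when $u_jg(u^0)>0$, and is zero otherwise.

Altogether, $g(u)=\sum_{j\in S}\beta_ju_j$ with Borel coefficients $\beta_j\ge0$ and $\abs{\beta_j-b_j}\le2\theta$. Take $a_{ij}=N^2\beta_j$ for $\abs j>1$ and $a_{ij}=N^2(\beta_j+\lambda_0)$ for $\abs j=1$. This gives \eqref{eq:R1} and \eqref{eq:R2} with $\lambda=\min(\lambda_0,1/N)$. Finally, \eqref{eq:R3} follows because $F$ is Lipschitz and, at a constant state,
\begin{equation*}
\sum_jj\,\partial_jG=\sum_jj\,(\partial_{j-1}F-\partial_jF)=\sum_j\partial_jF=V'.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Here are two families whose parameters do not depend on $N$.

(i) Let $F=\Psi\big(\sum_{j=0}^{N-1}c_jg(y_j)\big)$, where $\Psi$ and $g$ are $C^1$ with positive derivatives, $\sum_jc_j=1$, and $c_N=0$. The choices $g=V$, $g=y$, and $g=-1/y$ average speeds, gaps, and densities. Summation by parts gives \eqref{eq:R1}, with $a_{ij}$ equal to $N^2(c_{j-1}-c_j)$ times a difference quotient of $\Psi$ and one of $g$. Since $\sum_jj(c_{j-1}-c_j)=1$, the flows are uniformly regular as soon as the numbers $N^2(c_{j-1}-c_j)$ satisfy bounds of the form \eqref{eq:R2}.

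(ii) In the model of \cite{RS}, the driver averages the density over a distance $h\ell$:
\begin{equation*}
F=v\Big(\sum_{j\ge0}\frac1{y_j}\int_{\xi_j}^{\xi_{j+1}}w_h(\xi)\,d\xi\Big),\qquad \xi_j=y_0+\dots+y_{j-1},\quad w_h(\xi)=\frac1hw\Big(\frac\xi h\Big).
\end{equation*}
Let $h\ge1$, $N=\lceil h/\min K\rceil$, and $v\in C^1$ with $v'<0$. Let $w$ be a non-increasing Lipschitz probability density on $[0,\infty)$, supported in $[0,1]$, with $w'\le-c<0$ near $0$. Then $G=\tilde v'\sum_{j=1}^Nb_j(1/y_j-1/y_0)$, where $\tilde v'$ is a difference quotient of $v$ and
\begin{equation*}
b_j=\int_{\xi_j}^{\xi_{j+1}}\big(w_h(\xi-y_0)-w_h(\xi)\big)\,d\xi\in[0,Ch^{-2}].
\end{equation*}
We have $b_j\ge ch^{-2}$ when $\xi_{j+1}/h$ is small, and $b_1$ has a positive lower bound for bounded $h$. This gives \eqref{eq:R2}. Moreover,
\begin{equation*}
\sum_jjb_j=\sum_{k=1}^N\int_{\xi_k-y_0}^{\xi_k}w_h\,d\xi=\sum_{k=1}^N\int_{\xi_{k-1}}^{\xi_k}w_h\,d\xi+O(\osc_0)=1+O(\osc_0),
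\end{equation*}
which gives \eqref{eq:R3}.
\end{remark}

\section{The continuum limit}\label{sec:continuum}

We fix the parameters $(K,V,\lambda,\Lambda,\omega)$. Constants may depend on them, but not on $\ell$, $N$, or the flow. Note that
\begin{equation}\label{eq:ylip}
\abs{\dot y_i}\le2\Lambda d/\eps .
\end{equation}

\subsection{Backward paths}
A \emph{path} from $(T,i)$ is a right-continuous step function $\pi\colon[0,T]\to\Z$ with $\pi(0)=i$ and jumps in $S$. Its argument $s$ corresponds to the time $t=T-s$. Along a path we write
\begin{equation*}
Y(s)=y_{\pi(s)}(T-s),\qquad \osc(s)=\osc_{\pi(s)}(T-s),\qquad \Phi(s)=\big(\ell\pi(s),\,x_{\pi(s)}(T-s)\big).
\end{equation*}
The \emph{walk} from $(T,i)$ is the Markov process that jumps from $k$ to $k+j$ at rate $a_{kj}(T-s)/(\eps N)$. Its total jump rate is at most $2\Lambda/\eps$. By \eqref{eq:R1} and Dynkin's formula, $Y$ is a martingale along the walk.

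\begin{lemma}\label{lem:variance}
For every $\eta>0$ there are $R,\delta>0$ such that, if $T\ge R\eps$ and $\osc_i(T)\ge\eta$, the walk from $(T,i)$ satisfies $\E\abs{Y(R\eps)-Y(0)}^2\ge\delta$. Consequently, every walk satisfies
\begin{equation}\label{eq:roughtime}
\E\,\big|\{s\in[0,T]:\osc(s)\ge\eta\}\big|\le C(\eta)\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
Choose $i'$ with $\abs{i'-i}\le2N$ and $\abs{y_{i'}(T)-y_i(T)}\ge\eta$. Let $\pi$ and $\pi'$ be the walks from $(T,i)$ and $(T,i')$, with values $Y$ and $Y'$. Put $n_0=\lceil\lambda N\rceil$.

Forward jumps of size at least $n_0/2\ge\lambda N/2$ occur at rate at least $\lambda^2/(2\eps)$. We can therefore choose $R$, and then $B$, so that with probability at least $1-\eta/(2d)$, the walk $\pi'$ makes more than $4/\lambda$ such jumps and at most $B$ jumps in all by time $R\eps$. On this event $\mathcal E$, the site $\pi'(R\eps)$ lies in
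\begin{equation*}
D=\{k:\abs{k-i}\le(B+2)N,\ \text{and } k>i \text{ if } N'=0\}.
\end{equation*}
The expected number of jumps into a given site by time $R\eps$ is at most $\Lambda R/N$. Hence
\begin{equation}\label{eq:upper}
\Prob\big(\mathcal E,\ \pi'(R\eps)=k\big)\le\Lambda R/N .
\end{equation}

We claim that, for some $c=c(\eta)>0$,
\begin{equation}\label{eq:lower}
\Prob\big(\pi(R\eps)=k\big)\ge c/N,\qquad k\in D.
\end{equation}
Any prescribed sequence of $m\ge0$ jumps in $S$, each of size at most $n_0$, is the complete list of jumps up to time $R\eps$ with probability at least $e^{-2\Lambda R}(\lambda R/N)^m/m!$. This proves \eqref{eq:lower} if $\abs{k-i}\le n_0$. Let $m_0=1+2(B+2)/\lambda$. If $n_0<4m_0$, then $N$ and $\abs{k-i}$ are bounded, and we use unit jumps.

In the remaining case, take $m=\lceil2\abs{k-i}/n_0\rceil\le m_0$. Then $\abs{k-i}/m\in[n_0/3,n_0/2]$. Choose the first $m-1$ jumps freely within $n_0/(4m)$ of $(k-i)/m$. The last jump needed to reach $k$ has the same sign as the others and size at most $n_0$. There are at least $(n_0/(4m))^{m-1}$ such sequences, and \eqref{eq:lower} follows.

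The martingale property, \eqref{eq:upper}, and \eqref{eq:lower} give
\begin{equation*}
\eta\le\E\abs{Y'(R\eps)-y_i(T)}\le\frac\eta2+\frac{\Lambda R}c\,\E\abs{Y(R\eps)-Y(0)},
\end{equation*}
which proves the first assertion.

For an arbitrary walk, let $g(s)=\E\abs{Y(s)-Y(0)}^2\in[0,d^2]$. By the Markov property and the orthogonality of martingale increments,
\begin{equation*}
\delta\,\Prob(\osc(s)\ge\eta)\le g(s+R\eps)-g(s),\qquad 0\le s\le T-R\eps .
\end{equation*}
Integration yields \eqref{eq:roughtime} with $C(\eta)=R(1+d^2/\delta)$.
\end{proof}

Define
\begin{equation*}
\Gamma(y)=\big(V'(y),\ yV'(y)-V(y)\big),\qquad A=\max_K\abs{V'} .
\end{equation*}
The components of $\Gamma$ are the backward characteristic speeds in Lagrangian and Eulerian coordinates. From now on we need only one well-chosen realization of each walk.

\begin{lemma}\label{lem:paths}
Let $\eta,T_0>0$ and $\tau=\eta/(8\Lambda d)$. There are an integer $M$ and a function $e(\eps)$, tending to zero with $\eps$, such that from every $(T,i)$ with $0<T\le T_0$ there is a path with the following properties.
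\begin{enumerate}
\item[(a)] $Y(s)\ge Y(0)-\eta$ for all $s$.
\item[(b)] The set $\{s:\osc(s)\ge\eta\}$ is covered by at most $M$ intervals of length at most $\tau\eps$, on each of which $\pi$ is constant.
\item[(c)] $[0,T]$ can be partitioned into at most $M$ intervals, on each of which $Y$ varies by at most $\eta$.
\item[(d)] $\abs{\Phi(s)-\Phi(s')-\int_{s'}^s\Gamma(Y(r))\,dr}\le e(\eps)$ for all $s,s'$.
\end{enumerate}
The same holds with \textup{(a)} replaced by $Y(s)\le Y(0)+\eta$.
\end{lemma}

We call the intervals in (b) the \emph{rough intervals} of the path.

\begin{proof}
Let $p$ be the probability that the walk satisfies (a). Stopping $Y$ when it first falls below $Y(0)-\eta$, we get $0\le dp-\eta(1-p)$. Thus $p\ge\eta/(d+\eta)$. By Markov's inequality, it now suffices to bound the expected numbers of intervals in (b) and (c), and to show that the expected maximal error in (d) tends to zero uniformly with $\eps$.

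For (b), start an interval at the first uncovered time with $\osc(s)\ge\eta$. End it after time $\tau\eps$, at the next jump, or at $T$, whichever comes first. By \eqref{eq:ylip}, we have $\osc\ge\eta/2$ on the interval. By \eqref{eq:roughtime}, the expected number of intervals of full length is at most $C(\eta/2)/\tau$. The expected number ended by a jump is at most $2\Lambda C(\eta/2)$, because of the bound on the jump rate. There is at most one other interval.

For (c), start a new interval whenever $Y$ has moved by at least $\eta/2$ from its value at the start of the current one. By orthogonality, the expected number of intervals is at most $1+4d^2/\eta^2$.

For (d), note that $\abs{x_{k+j}-x_k-j\ell y_k}\le\abs j\ell\osc_k$ for $j\in S$. The drift of $\Phi$ at the site $k$ is
\begin{equation*}
\Big(\frac1{N^2}\sum_jja_{kj},\ -\dot x_k+\frac1{\eps N}\sum_ja_{kj}(x_{k+j}-x_k)\Big),
\end{equation*}
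and by \eqref{eq:R3} it differs from $\Gamma(y_k)$ by at most $C(\omega(\osc_k)+\osc_k)$. The jumps of $\Phi$ have size $O(\eps)$ and rate $O(1/\eps)$. By Doob's inequality and \eqref{eq:roughtime}, the expected maximal error is at most
\begin{equation*}
C\big(\sqrt{\eps T_0}+T_0(\omega(\theta)+\theta)+C(\theta)\eps\big)
\end{equation*}
for every $\theta>0$. The infimum over $\theta$ tends to zero with $\eps$.
\end{proof}

\subsection{Paths that do not cross}
Fix levels $a<b$ with $b-a\ge2\eta$. We call a path \emph{high} if $Y\ge b$ throughout, and \emph{low} if $Y\le a$ throughout. The next lemma is the key to compactness.

\begin{lemma}\label{lem:ramsey}
For all positive integers $M$ and $q$ there is an integer $Q=Q(M,q)$ with the following property. Let $H_1,L_1,\dots,H_Q,L_Q$ be alternately high and low paths, starting at the same time $T$ and satisfying \textup{(b)}. Assume that they start in this order, more than $2N$ sites apart. Then $2q$ of them, alternately high and low, keep their order on all of $[0,T]$.
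\end{lemma}

\begin{proof}
Say that a high and a low path \emph{meet} when they are within $2N$ sites of each other. They cannot change order without meeting, since jumps have size at most $N$. At a meeting, both paths are in rough intervals.

Number the rough intervals of each path. Give a pair consisting of a high and a low path the type $0$ if they never meet. Otherwise its type is the pair of indices of rough intervals, one for each path, that contain their first meeting time. Color each pair $i<j$ by the types of $(H_i,L_j)$ and $(L_i,H_j)$. There are at most $(M^2+1)^2$ colors.

Fix an even $n\ge\max(2q,4M+4)$. By Ramsey's theorem, if $Q$ is large enough, there are $n$ indices all of whose pairs have the same color. Relabel them $1,\dots,n$. If both types are $0$, the paths $H_1,L_2,H_3,\dots,L_{2q}$ keep their order, and we are done.

Otherwise, let $s^*>0$ be the earliest time at which some $H_i$ meets some $L_j$ with $i\ne j$. We may assume that this happens with $i<j$, since the other case follows by exchanging the roles of high and low paths below. Then $H_i$ meets $L_j$ for all $i<j$. Denote the first meeting time by $s_{ij}$.

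All these pairs have the same type. Hence $s_{ij}$ and $s_{in}$ lie in the same rough interval of $H_i$. Likewise, all the times $s_{in}$ lie in the same rough interval of $L_n$, during which $L_n$ stays at one site $k^*$. It follows that $s^*\le s_{in}\le s^*+2\tau\eps$ for all $i<n$. Choose $s_0\ge0$ in $[s^*-\tau\eps,s^*)$. Then both $H_1$ and $H_{n-1}$ come within $2N$ of $k^*$ during $I=[s_0,s_0+3\tau\eps]\cap[0,T]$.

At time $s_0$ we still have $H_1<L_2<H_3<\dots<H_{n-1}$, with consecutive distances larger than $2N$. Thus the $n/2-1$ sites
\begin{equation*}
k_j=L_j(s_0),\qquad j=2,4,\dots,n-2,
\end{equation*}
are more than $4N$ apart. By \eqref{eq:ylip}, the gaps at these sites are at most $a+\eta$ throughout $I$.

If $k_j\le k^*$, then $H_1$ comes within $2N$ of $k_j$ during $I$. If $k_j>k^*$, then $H_{n-1}$ does. At that moment the high path is in a rough interval. Different $j$ give different sites, and hence different rough intervals. Therefore $n/2-1\le2M$, which contradicts the choice of $n$.
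\end{proof}

\subsection{Compactness}\label{sec:compact}
Consider a sequence of regular flows $x^n$ with the same parameters and with $\eps_n=N_n\ell_n\to0$. Define
\begin{equation*}
\rho^n(t,x)=1/y^n_i(t)\quad\text{for } x_i^n(t)\le x<x^n_{i+1}(t).
\end{equation*}
We assume that $\rho^n(0,\dott)\to\rho_0$ weakly-$*$ in $L^\infty(\R)$, and that \emph{at least one} of the following holds:
\begin{enumerate}
\item[(A1)] $\sup_n\abs{\rho^n(0,\dott)}_{BV([-r,r])}<\infty$ for every $r>0$;
\item[(A2)] no line is tangent to the graph of $V$ at two points, that is, $\Gamma$ is injective on $K$.
\end{enumerate}
Note the identity
\begin{equation}\label{eq:lines}
f(\rho)-(p+q\rho)=\rho\,\big(V(y)-(py+q)\big),\qquad y=1/\rho .
\end{equation}
It shows that chords, tangents, and collinear points of the graph of $V$ correspond to those of the graph of $f$.

Number the vehicles so that $x^n_0(0)\le0<x^n_1(0)$. For $i\ell_n\le z<(i+1)\ell_n$, put
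\begin{equation*}
y^n(t,z)=y_i^n(t),\qquad X^n(t,z)=x_i^n(t)+(z-i\ell_n)\,y_i^n(t).
\end{equation*}
The functions $X^n$ are uniformly Lipschitz. We pass to a subsequence for which $X^n\to X$ locally uniformly, and for which $\sup_By^n$ and $\inf_By^n$ converge for every open rectangle $B\subset(0,\infty)\times\R$ with rational corners. Following \cite{BarlesPerthame}, define the relaxed limits
\begin{equation*}
\yu(P)=\inf_{B\ni P}\lim_n\sup_By^n,\qquad \yl(P)=\sup_{B\ni P}\lim_n\inf_By^n .
\end{equation*}
They are upper and lower semicontinuous, respectively. If $P_n\to P$, then all limit points of $y^n(P_n)$ lie in $[\yl(P),\yu(P)]$. Each endpoint is the limit of $y^n(P_n)$, along the whole subsequence, for a suitable choice of $P_n\to P$.

\begin{lemma}\label{lem:regulated}
For every $T>0$ and $z\in\R$, the functions $\yu(T,\dott)$ and $\yl(T,\dott)$ have a common right limit and a common left limit at $z$.
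\end{lemma}

\begin{proof}
Suppose not. Then there are $a'<a<b<b'$ in $K$ such that, for every $Q$, there are points $z_1<\dots<z_{2Q}$ in $(z-1,z+1)$ with $\yu(T,z_j)>b'$ for odd $j$ and $\yl(T,z_j)<a'$ for even $j$. Fix $0<\eta\le\min(b'-b,a-a',(b-a)/2)$. If (A2) holds, let
\begin{equation*}
\mu=\min\{\abs{\Gamma(m)-\Gamma(m')}: m,m'\in K,\ m\ge b,\ m'\le a\}>0,
\end{equation*}
and take $\eta$ so small that $\Gamma$ varies by at most $\mu/4$ on intervals of length $\eta$. Let $M$ be given by Lemma~\ref{lem:paths} with $T_0=T+1$. Let $q$ be arbitrary, and let $Q=Q(M,q)$.

For large $n$, Lemma~\ref{lem:paths} provides alternately high and low paths from points that tend to the points $(T,z_j)$. Restrict them to $t\le T_n$, where $T_n\to T$ is the smallest starting time. By (d), they are in order and more than $2N_n$ sites apart at $t=T_n$. Lemma~\ref{lem:ramsey} gives $2q$ alternating paths that keep their order down to $t=0$. By (d), they satisfy $\abs{\ell_n\pi-z}\le2+AT$ for large $n$.

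In particular, $\rho^n(0,\dott)$ has variation at least $q(1/a-1/b)$ on a bounded interval independent of $q$. This contradicts (A1) when $q$ is large.

Assume instead (A2). Group the paths into $q$ adjacent pairs $(H,L)$. The positive constants $c_1,c_2$ below do not depend on $q$ or $n$. By (c), each pair has a time interval of length at least $T_n/(2M)$ on which $\Gamma(Y^H)-\Gamma(Y^L)$ stays within $\mu/2$ of a vector of length at least $\mu$. By (d), the difference $\Phi^H-\Phi^L$ changes by at least $\mu T_n/(4M)-2e(\eps_n)$ over this interval.

Since $\abs{\Phi^H-\Phi^L}\le C\ell_n\abs{H-L}$, we have $\ell_n\abs{H-L}\ge c_1$ at some time, for large $n$. By (d), the function $\ell_n(H-L)$ is $2A$-Lipschitz up to an error $2e(\eps_n)$. Hence
\begin{equation*}
\int_0^{T_n}\ell_n\abs{H-L}\,ds\ge c_2
\end{equation*}
for large $n$. The regions enclosed by the $q$ pairs are disjoint, so $qc_2\le2(2+AT)T_0$. This fails when $q$ is large.
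\end{proof}

\begin{corollary}\label{cor:compact}
Under the assumptions of this subsection, there are a subsequence and a weak solution $\rho$ of \eqref{eq:LWR} with initial value $\rho_0$ such that, for every $t>0$,
\begin{equation*}
\rho^n(t,x)\to\rho(t,x)\quad\text{for all but countably many } x.
\end{equation*}
In particular, $\rho^n(t,\dott)\to\rho(t,\dott)$ in $L^1_{\rm loc}(\R)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:regulated}, the set $\{z:\yu(t,z)-\yl(t,z)\ge\eta\}$ is locally finite for all $t,\eta>0$. Thus, for each $t>0$, the functions $\yu$ and $\yl$ have a common value $y$ outside a countable set. At such a point $P$, we have $y^n(P_n)\to y(P)$ whenever $P_n\to P$. By \eqref{eq:R3} and dominated convergence,
\begin{equation}\label{eq:HJ}
X_z=y,\qquad X_t=V(y)\qquad\text{almost everywhere.}
\end{equation}
The first identity also holds almost everywhere on each line $t=\text{const}>0$. By semicontinuity and \eqref{eq:HJ}, the function $X$ is differentiable, with these derivatives, at every point where $\yu=\yl$.

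Let $Z^n(t,\dott)$ and $Z(t,\dott)$ be the inverses of $X^n(t,\dott)$ and $X(t,\dott)$. Then $Z^n\to Z$ locally uniformly, and $Z(0,x)=\int_0^x\rho_0$. Moreover,
\begin{equation*}
\rho^n(t,x)=\frac1{y^n(t,Z^n(t,x))}\to\frac1{y(t,Z(t,x))}=:\rho(t,x)
\end{equation*}
outside a countable set of $x$. The map $(t,z)\mapsto(t,X)$ is bi-Lipschitz, so \eqref{eq:HJ} gives $Z_x=\rho$ and $Z_t=-f(\rho)$ almost everywhere. Hence $\rho$ is a weak solution.
\end{proof}

\section{The limit}\label{sec:limit}

\subsection{The entropy condition}
We keep the setting of Section~\ref{sec:compact}, and first pass to the limit in the paths.

\begin{lemma}\label{lem:char}
Let $P=(T,z)$ and $0<r<T$, and let
\begin{equation*}
\mathcal C=\{(T-s,z'):0\le s\le r,\ \abs{z'-z}\le As\}.
\end{equation*}
There is a point $P'=(T-r,z')\in\mathcal C$ such that $\yu(P')\ge\yu(P)$ and
\begin{equation*}
\frac1r\big(z'-z,\ X(P')-X(P)\big)\in\conv\Gamma\big([\yu(P),\max_{\mathcal C}\yu]\big).
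\end{equation*}
There is also such a point with $\yl(P')\le\yl(P)$ and with the interval $[\min_{\mathcal C}\yl,\yl(P)]$.
\end{lemma}

\begin{proof}
Take $P_n\to P$ with $y^n(P_n)\to\yu(P)$, and follow the paths of Lemma~\ref{lem:paths} from the corresponding sites for $0\le s\le r$. By (d), their distance from $\mathcal C$ tends to zero uniformly. Hence, for large $n$,
\begin{equation*}
\yu(P)-2\eta\le Y(s)\le\max_{\mathcal C}\yu+\eta .
\end{equation*}
Use these bounds in (d), and let first $n\to\infty$ and then $\eta\to0$, along subsequences for which the endpoints converge. The inequality for $\yu(P')$ follows from upper semicontinuity. The proof for $\yl$ is the same.
\end{proof}

For $\alpha<\beta$ in $K$, let $L$ be the affine function that agrees with $V$ at $\alpha$ and $\beta$. We say that \emph{every Lax shock is an Ole\u{\i}nik shock} if, for all such $\alpha$ and $\beta$,
\begin{equation}\label{eq:LO}
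\begin{aligned}
V'(\alpha)\ge L'\ge V'(\beta)&\quad\Longrightarrow\quad V\ge L\ \text{ on }[\alpha,\beta],\\
V'(\alpha)\le L'\le V'(\beta)&\quad\Longrightarrow\quad V\le L\ \text{ on }[\alpha,\beta].
\end{aligned}
\end{equation}
By \eqref{eq:lines}, this is equivalent to the same condition on $f$. If the first implication fails, then $V'-L'$ is successively non-negative, negative, positive, and non-positive at four points. If the second fails, the signs are reversed. Thus \eqref{eq:LO} holds whenever $V'$, or likewise $f'$, changes monotonicity at most once.

We use the following known fact; see \cite{KR} and, for bounded data, \cite[Sect.~3]{KP}. If $f$ is locally Lipschitz and $0\le\rho_0\in L^\infty(\R)$, then the problem
\begin{equation}\label{eq:HJE}
Z_t+f(Z_x)=0,\qquad Z(0,x)=\int_0^x\rho_0,
\end{equation}
has a unique Lipschitz viscosity solution, and $Z_x$ is the Kruzhkov entropy solution of \eqref{eq:LWR} with initial value $\rho_0$. Here and below, $f$ and $V$ are extended to Lipschitz functions on $\R$.

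\begin{theorem}\label{thm:entropy}
Let $x^n$ be solutions of \eqref{eq:MAIN} for an admissible rule, with $\ell_n\to0$. More generally, let $x^n$ be regular flows with the same parameters and with $N_n\ell_n\to0$. Assume that $\rho^n(0,\dott)\to\rho_0$ weakly-$*$, and that \textup{(A1)} or \textup{(A2)} holds. If $V$ satisfies \eqref{eq:LO}, then
\begin{equation*}
\rho^n(t,\dott)\to\rho(t,\dott)\quad\text{in } L^1_{\rm loc}(\R)\text{ for every } t>0,
\end{equation*}
where $\rho$ is the entropy solution of \eqref{eq:LWR} with initial value $\rho_0$.
\end{theorem}

\begin{proof}
We show that every subsequential limit $X$ is a viscosity solution of $X_t=V(X_z)$. Suppose that $\test\in C^1$, that $X-\test$ has a strict local maximum at $(t_0,z_0)$ with $t_0>0$, and that $\test_t>V(\test_z)$ there. We shall find a Lax shock that is not an Ole\u{\i}nik shock.

\emph{Step 1: Choice of a point.} Take a small $h>0$, and let
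\begin{equation*}
m(t)=\max_{\abs{z-z_0}\le h}(X-\test)(t,z).
\end{equation*}
For $t<t_0$ close to $t_0$, the maximum is attained at an interior point $\gamma(t)$, at which $\test_t>V(\test_z)$. The function $m$ is Lipschitz, and $m(t)<m(t_0)$. Therefore the set $\mathcal T$ of such $t$ for which $m'(t)$ exists and is positive is uncountable. On $\mathcal T$, define
\begin{equation*}
\Psi(t)=\big(\gamma(t),\ \yl(t,\gamma(t)),\ \yu(t,\gamma(t))\big).
\end{equation*}
There are $t\in\mathcal T$ and $r_j\downarrow0$ with $t+r_j\in\mathcal T$ and $\Psi(t+r_j)\to\Psi(t)$. Otherwise each $t\in\mathcal T$ would be the largest element of $\Psi^{-1}(B)\cap(-\infty,t')$ for some rational ball $B$ and some rational $t'$, and $\mathcal T$ would be countable.

Write $P=(t,z)=(t,\gamma(t))$ and $P_j=(t+r_j,z_j)=(t+r_j,\gamma(t+r_j))$. Put
\begin{equation*}
\alpha=\yl(P),\quad\beta=\yu(P),\quad k=\test_z(P),\quad c=\test_t(P)+m'(t)>V(k).
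\end{equation*}
Since $X\le\test+m$ near $P$, with equality at $P$ and at $P_j$, we have
\begin{align}
X(t+r,z+\zeta)-X(P)&\le cr+k\zeta+o(\abs r+\abs\zeta),\label{eq:super}\\
X(P_j)-X(P)&=cr_j+k(z_j-z)+o(\abs{P_j-P}).\label{eq:touch}
\end{align}
The one-sided derivatives of $X(t,\dott)$ at $z$ lie in $[\alpha,\beta]$, so \eqref{eq:super} gives $\alpha\le k\le\beta$. If $\alpha=\beta$, then $X$ is differentiable at $P$ and $c=V(k)$, which is false. Hence $\alpha<\beta$.

\emph{Step 2: The shock speed.} Apply both parts of Lemma~\ref{lem:char} at $P_j$, with $r=r_j$. We obtain points $z_j'$ and $z_j''$ within $Ar_j$ of $z_j$. By semicontinuity at $P$, they satisfy $\yu(t,z_j')\to\beta$ and $\yl(t,z_j'')\to\alpha$, and
\begin{equation}\label{eq:foot}
\big(z_j'-z_j,\ X(t,z_j')-X(P_j)\big)=r_j\,\Gamma(\beta)+o(r_j).
\end{equation}
The same formula holds for $z_j''$ and $\alpha$.

By Lemma~\ref{lem:regulated}, the points $z_j'$ and $z_j''$ cannot lie strictly on the same side of $z$ for infinitely many $j$. Hence $\abs{z_j-z}\le Ar_j$ for large $j$. Passing to a subsequence, we may assume that $(z_j-z)/r_j\to\sigma$.

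\emph{Step 3: The Rankine--Hugoniot condition.} If $z_j'>z$ for infinitely many $j$, then the right limit in Lemma~\ref{lem:regulated} equals $\beta$. The same holds on the left. In all cases, including $z'_j=z$, we get
\begin{equation*}
X(t,z_j')-X(P)=\beta(z_j'-z)+o(r_j)=r_j\beta\big(\sigma+V'(\beta)\big)+o(r_j).
\end{equation*}
Subtracting the second component of \eqref{eq:foot}, we find
\begin{equation*}
X(P_j)-X(P)=r_j\big(V(\beta)+\sigma\beta\big)+o(r_j).
\end{equation*}
The same argument applies to $\alpha$. Comparison with \eqref{eq:touch} gives
\begin{equation*}
V(\alpha)+\sigma\alpha=c+\sigma k=V(\beta)+\sigma\beta .
\end{equation*}
Thus the chord of $V$ over $[\alpha,\beta]$ is $L(y)=c-\sigma(y-k)$. In particular $L(k)=c>V(k)$, and so $\alpha<k<\beta$.

\emph{Step 4: The Lax inequalities.} Apply Lemma~\ref{lem:char} at $P$ itself, insert the point $P'$ in \eqref{eq:super}, and let $r\to0$. This gives $\beta V'(\beta)-V(\beta)\le-c+kV'(\beta)$, that is,
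\begin{equation*}
L(k)\le L(\beta)+V'(\beta)(k-\beta).
\end{equation*}
Hence $V'(\beta)\le L'$. The same inequality with $\alpha$ in place of $\beta$ gives $V'(\alpha)\ge L'$. Since $V(k)<L(k)$, this contradicts the first line of \eqref{eq:LO}.

Now suppose that $X-\test$ has a strict local minimum at which $\test_t<V(\test_z)$. Let $m$ be the minimum over $z$, and use the times with $m'<0$. Then $c<V(k)$, and the inequalities in \eqref{eq:super} and in Step~4 are reversed, while the identities of Steps~2 and~3 are unchanged. This contradicts the second line of \eqref{eq:LO}. Thus $X$ is a viscosity solution.

\emph{Step 5: Eulerian coordinates.} Suppose that $\psi\in C^1$ touches $Z$ from above at a point. Then $\psi_x>0$ there, and the local inverse $\test$ of $\psi$ with respect to $x$ touches $X$ from below. Since $\test_z=1/\psi_x$ and $\test_t=-\psi_t/\psi_x$, the inequality $\test_t\ge V(\test_z)$ reads $\psi_t+f(\psi_x)\le0$. Touching from below is treated in the same way. Hence $Z$ is the viscosity solution of \eqref{eq:HJE}, and $\rho=Z_x$ is the entropy solution. By Corollary~\ref{cor:compact} and uniqueness, the whole sequence converges.
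\end{proof}

\subsection{Non-entropic limits}
The maximum principle cannot give more than the Lax inequalities, as the next lemma shows. The drivers in it see two vehicles ahead and one behind.

\begin{lemma}\label{lem:wave}
Let $J$ be an open interval, and let $V\in C^1(J)$ with $V'>0$. Let $a<b$ in $J$, and assume that the chord $L$ over $[a,b]$ has slope $\sigma$ with $V'(a)>\sigma>V'(b)$. Then there is a function $F(y_{-1},y_0,y_1)$ in $C^1(J^3)$, with $F(y,y,y)=V(y)$, that satisfies \eqref{eq:MP} for $N=N'=2$ and some $\lambda_0>0$. Moreover, there is a function $W$, decreasing from $b$ to $a$, such that \eqref{eq:MAIN} has a solution with $y_i(t)=W(i+\sigma t/\ell)$ for every $\ell>0$.
\end{lemma}

\begin{proof}
We choose the wave first, and then fit the rule to it. Fix $\kappa>0$. Since $V'(a)>\sigma>V'(b)>0$, the intermediate value theorem gives $\mu,\nu>0$ with
\begin{equation}\label{eq:disp}
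\sigma=\frac{1-e^{-\mu}}\mu\big(V'(a)+\kappa(1-e^{\mu})\big)=\frac{e^\nu-1}\nu\big(V'(b)+\kappa(1-e^{-\nu})\big).
\end{equation}
Let $U_1$ be smooth with $U_1'<0$, equal to $a+e^{-\mu\xi}$ near $+\infty$ and to $b-e^{\nu\xi}$ near $-\infty$. Let $U_0$ be smooth and non-increasing, equal to $b$ for $\xi\le-1$ and to $a$ for $\xi\ge0$. For $0<\theta<1$, put
\begin{equation*}
U(\xi)=(1-\theta)U_0(\xi/\theta)+\theta U_1(\xi),\qquad W(\xi)=\int_\xi^{\xi+1}U .
\end{equation*}
With $\xi=i+\sigma t/\ell$, the trajectories
\begin{equation}\label{eq:wave}
x_i(t)=L(0)t+\ell\int_0^{\xi}U
\end{equation}
have gaps $W(\xi)$ and speeds $L(U(\xi))$.

We claim that, for small $\theta$,
\begin{equation}\label{eq:room}
L(U(\xi))<V(W(\xi-1)),\qquad\xi\in\R .
\end{equation}
Choose $\delta>0$ so that $V\ge L$ on $[a,a+\delta]\cup[b-\delta,b]$. If $W(\xi-1)$ lies in this set, then \eqref{eq:room} follows from $U(\xi)<W(\xi-1)$. Otherwise $\xi>0$, since $W(-1)\ge b-2\theta(b-a)\ge b-\delta$ for small $\theta$. In that case, again for small $\theta$,
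\begin{equation*}
L(U(\xi))\le V(a)+\sigma\theta(b-a)<V(a+\delta)<V(W(\xi-1)).
\end{equation*}
This proves the claim, and we fix such a $\theta$.

The function $W$ is a diffeomorphism from $\R$ onto $(a,b)$. For $m=W(\xi)$, define
\begin{equation*}
p(m)=W(\xi-1)-m,\qquad q(m)=m-W(\xi+1),\qquad r(m)=L(U(\xi))-V(m)+\kappa p(m).
\end{equation*}
Near either endpoint $m_0\in\{a,b\}$, the functions $p$ and $q$ are positive constant multiples of $\abs{m-m_0}$. There, \eqref{eq:disp} gives
\begin{equation}\label{eq:r}
r(m)=V(m_0)+V'(m_0)(m-m_0)-V(m).
\end{equation}
The quotient $\big(V(m+p)-L(U)\big)/p$ is positive by \eqref{eq:room}. By \eqref{eq:r}, it tends to $V'(m_0)+\kappa$ at the endpoints. It therefore has a lower bound $c_0>0$.

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(1)=1$, and support in $[1-\zeta,1+\zeta]$, where $0<\zeta<1$ is small. Define
\begin{equation*}
F=V(y_0)+\kappa(y_0-y_{-1})+r(y_0)\,\chi\Big(\frac{y_{-1}-y_0}{p(y_0)}\Big)\chi\Big(\frac{y_0-y_1}{q(y_0)}\Big),
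\end{equation*}
where the last term, the correction, is zero for $y_0\notin(a,b)$. As $y_0\to m_0$, the correction is $o(\abs{y_0-m_0})$, and its gradient is $O(\abs{r'}+\abs r/\abs{y_0-m_0})=o(1)$. Hence $F\in C^1(J^3)$. Clearly $F(y,y,y)=V(y)$. Along the wave we have $F=L(U)$, so \eqref{eq:wave} solves \eqref{eq:MAIN}.

It remains to check \eqref{eq:MP} for $G=F(y_0,y_1,y_2)-F(y_{-1},y_0,y_1)$. The correction vanishes unless its three arguments are strictly decreasing. If $y_0$ is the minimum, both corrections vanish, and
\begin{equation*}
G=V(y_1)-V(y_0)+\kappa(y_1-y_0)+\kappa(y_{-1}-y_0),
\end{equation*}
which is as required. If $y_0$ is the maximum, then
\begin{equation*}
G=F(y_0,y_1,y_2)-V(y_0)+\kappa(y_{-1}-y_0).
\end{equation*}
Put $m=y_1$ and $u=y_0-y_1\ge0$. If the correction vanishes, then $F(y_0,y_1,y_2)=V(m)-\kappa u\le V(y_0)-\kappa u$. Otherwise $\abs{u-p}\le\zeta p$, and $F(y_0,y_1,y_2)$ lies between $V(m)-\kappa u$ and
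\begin{equation*}
V(m)-\kappa u+r(m)=L(U)+\kappa(p-u)\le V(y_0)-(c_0-C\zeta)p .
\end{equation*}
For small $\zeta$, the right-hand side is at most $V(y_0)-c_0u/4$. Thus \eqref{eq:MP} holds with $\lambda_0=\min(\kappa,c_0/4)$.
\end{proof}

We can now characterize the fundamental diagrams for which the driving rule is irrelevant.

\begin{theorem}\label{thm:iff}
Let $J\subset(1,\infty)$ be an open interval. Let $V\in C^1(J)$ satisfy $V'>0$ and be affine on no subinterval, and let $f(\rho)=\rho V(1/\rho)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Let $F$ be any admissible rule on a compact interval $K\subset J$ with $F(y,\dots,y)=V(y)$. Then, for all solutions of \eqref{eq:MAIN} with $\ell_n\to0$ and $\rho^n(0,\dott)\to\rho_0$ weakly-$*$, the densities converge in $L^1_{\rm loc}(\R)$, at every positive time, to the entropy solution of \eqref{eq:LWR} with initial value $\rho_0$.
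\item[(ii)] No four points of the graph of $f$ are collinear.
\end{enumerate}
If \textup{(ii)} fails, then \textup{(i)} already fails for monotone initial densities that converge strongly to Riemann data.
\end{theorem}

\begin{proof}
By \eqref{eq:lines}, we may replace $f$ by $V$ in (ii).

Assume (ii). We prove the first line of \eqref{eq:LO}; the second follows by changing signs. Suppose that $g=V-L$ satisfies
\begin{equation*}
g(\alpha)=g(\beta)=0,\qquad g'(\alpha)\ge0\ge g'(\beta),\qquad g(k)<0,
\end{equation*}
where $\alpha<k<\beta$. Since $g$ has at most three zeros, it has a constant sign just to the left of $\alpha$, and also just to the right of $\beta$. If both signs are negative, then $g$ takes every small negative value at least four times, contrary to (ii).

Otherwise we may assume, by symmetry, that $g(\alpha')>0$ for all $\alpha'<\alpha$ close to $\alpha$. Fix such an $\alpha'$. For small $\delta>0$, the function $g(y)+\delta(y-\alpha)$ is positive at $\alpha'$, negative just to the left of $\alpha$, positive just to the right of $\alpha$, negative at $k$, and positive at $\beta$. It has at least four zeros, again contrary to (ii).

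Thus \eqref{eq:LO} holds. A double tangent would satisfy both hypotheses in \eqref{eq:LO}, and $V$ would then be affine on an interval. So (A2) holds as well, and Theorem~\ref{thm:entropy} gives (i).

Conversely, suppose that $g=V-L_0$ has four zeros for some affine function $L_0$. It does not vanish identically between consecutive zeros. Hence two of the three intervals between them contain points where $g$ has the same strict sign.

Assume first that this sign is positive. Then there are $p_0<\dots<p_4$ in $J$ with
\begin{equation*}
g(p_0)=g(p_2)=g(p_4)=0,\qquad g(p_1)>0,\quad g(p_3)>0 .
\end{equation*}
By Sard's theorem, $g$ has a regular value $c$ with $0<c<\min(g(p_1),g(p_3))$. Let $a$ and $b$ be the first and last points of $[p_0,p_4]$ at which $g=c$. The chord over $[a,b]$ is $L=L_0+c$, and $V'(a)>L'>V'(b)$.

Lemma~\ref{lem:wave} provides an admissible rule and the solutions \eqref{eq:wave}. For every $t\ge0$, their densities converge to $1/b$ for $x<L(0)t$ and to $1/a$ for $x>L(0)t$. Since $V(p_1)>L(p_1)$ and $V(p_2)<L(p_2)$, the graph of $f$ crosses the chord between these two states. The limit therefore violates Ole\u{\i}nik's condition, and (i) fails.

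If the sign is negative, apply the same construction to $\tilde V(y)=-V(-y)$ on $-J$. Lemma~\ref{lem:wave} does not require $J$ to be positive. Then put $F(y_{-1},y_0,y_1)=-\tilde F(-y_{-1},-y_0,-y_1)$ and $x_i=-\tilde x_i$. This preserves \eqref{eq:MAIN} and \eqref{eq:MP}, and the limit is again a jump whose chord crosses the graph.
\end{proof}

\begin{remark}
By Rolle's theorem, (ii) holds if $f\in C^2$ and $f''$ has at most one zero. This covers the velocity functions $1-\rho$, $-\log\rho$, $e^{-c\rho}$, and $e^{-c\rho^2}$ with $c>0$. The rule in Lemma~\ref{lem:wave} uses the vehicle behind, as \eqref{eq:HR} does. We have not determined whether (ii) remains necessary when drivers only look ahead.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BarlesPerthame} G.~Barles and B.~Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.} 26:1133--1148, 1988.

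\bibitem{BP} I.~Ben Porat. Singular limit for nonlocal conservation laws with non-locality in density and velocity. arXiv:2607.14002.

\bibitem{CDH} G.~M. Coclite, N.~De Nitti, and K.~Huang. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631.

\bibitem{CKR} G.~M. Coclite, K.~H. Karlsen, and N.~H. Risebro. A nonlocal Lagrangian traffic flow model and the zero-filter limit. arXiv:2302.03889.

\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V. Spinolo. Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate. \emph{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem{CM} M.~G. Crandall and A.~Majda. Monotone difference approximations for scalar conservation laws. \emph{Math. Comp.} 34:1--21, 1980.

\bibitem{Dafermos} C.~M. Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. \emph{Indiana Univ. Math. J.} 26:1097--1119, 1977.

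\bibitem{DFR} M.~Di Francesco and M.~D. Rosini. Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit. \emph{Arch. Ration. Mech. Anal.} 217:831--871, 2015.

\bibitem{ED} G.~L. Eyink and T.~D. Drivas. Spontaneous stochasticity and anomalous dissipation for Burgers equation. \emph{J. Stat. Phys.} 158:386--432, 2015.

\bibitem{FIM} N.~Forcadel, C.~Imbert, and R.~Monneau. Homogenization of fully overdamped Frenkel--Kontorova models. \emph{J. Differential Equations} 246:1057--1097, 2009.

\bibitem{HRshort} H.~Holden and N.~H. Risebro. The continuum limit of Follow-the-Leader models --- a short proof. \emph{Discrete Contin. Dyn. Syst.} 38:715--722, 2018.

\bibitem{HR} H.~Holden and N.~H. Risebro. The continuum limit of non-local Follow-the-Leader models. arXiv:2312.00606.

\bibitem{KR} K.~H. Karlsen and N.~H. Risebro. A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.} 50:455--469, 2002.

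\bibitem{KP} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.

\bibitem{LL} P.~G. LeFloch and J.-G. Liu. Generalized monotone schemes, discrete paths of extrema, and discrete entropy conditions. \emph{Math. Comp.} 68:1025--1055, 1999.

\bibitem{LW} M.~J. Lighthill and G.~B. Whitham. On kinematic waves. II. A theory of traffic flow on long crowded roads. \emph{Proc. Roy. Soc. London Ser. A} 229:317--345, 1955.

\bibitem{Richards} P.~I. Richards. Shock waves on the highway. \emph{Operations Res.} 4:42--51, 1956.

\bibitem{RS} J.~Ridder and W.~Shen. Traveling waves for nonlocal models of traffic flow. arXiv:1808.03734.

\bibitem{Soga} K.~Soga. Stochastic and variational approach to the Lax--Friedrichs scheme. arXiv:1205.2167.

\bibitem{Yang} H.~Yang. On wavewise entropy inequalities for high-resolution schemes. I: The semidiscrete case. \emph{Math. Comp.} 65:45--67, 1996.

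\end{thebibliography}

\end{document}
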